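\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two species with particles]{Well-posedness of two-species aggregation-diffusion systems with nonlinear mobility via a deterministic particle approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two populations on an interval which share a pressure and a nonlinear mobility, and are driven by different external and nonlocal drifts. Weak solutions of such cross-diffusion systems are known to be non-unique. We prove that a single entropy inequality selects exactly one of them, and that it depends Lipschitz continuously on the initial datum. This solution is the limit of a deterministic follow-the-leader scheme, with error of order $N^{-1/2}$, and it is also the vanishing viscosity limit. The initial densities are merely measurable, and may be mixed or segregated; their sum is bounded away from vacuum and saturation. The results are global in time for linear and fast diffusion. For porous medium diffusion they are global under an explicit bound on the drifts, and otherwise well-posedness holds as long as the total density stays away from vacuum.
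\end{abstract}
\maketitle

\section{Introduction}

Populations living in a crowded environment are often modelled by a competition between a short-range repulsion, which acts as a nonlinear diffusion, and long-range forces, which act as a drift. Crowding also slows individuals down, and this is expressed by a mobility $\cM(\rho)=\rho v(\rho)$ with a decreasing factor $v$. For one population on an interval, Fagioli and Radici \cite{FR} constructed weak solutions of
\[
\partial_t\rho=\partial_x\big(\cM(\rho)\,\partial_x(a(\rho)+K*\rho)\big)
\]
as limits of a deterministic system of ordered particles, building on the follow-the-leader approximation of scalar conservation laws \cite{DFR}. The method was later extended to data with vacuum \cite{DRR} and, in the absence of diffusion, to singular kernels and error estimates \cite{RS,MRS}. The extension to several species, with predator-prey interactions in mind, is proposed in \cite{FR} as a next step.

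In this work we study the two-species system
\begin{equation}\label{sys}
\partial_t\rho_i+\partial_x\Big(\rho_i\,v(\rho)\big(b_i-\partial_xa(\rho)\big)\Big)=0,\qquad
b_i=-V_i'-K_{i1}'*\rho_1-K_{i2}'*\rho_2,\qquad i=1,2,
\end{equation}
where $\rho=\rho_1+\rho_2$. No symmetry or sign is required of the kernels. Both species feel the same pressure, so the diffusion matrix has rank one and only the total density is regularised.

Without drifts the model goes back to \cite{BT,BGHP}; see \cite{CFSS} for a more recent existence theory. Different drifts make the problem much harder. For $v\equiv1$, Kim and M\'esz\'aros \cite{KM} obtained weak solutions for ordered data and drifts. M\'esz\'aros and Parker \cite{MP1,MP2} and Elbar and Santambrogio \cite{ES} treated general drifts with linear or fast diffusion. Skrzeczkowski \cite{Sk} proved existence for all power laws and general data, along a subsequence of vanishing viscosity approximations, and Santambrogio and Schulz \cite{SS} constructed segregated solutions. However, Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and Elbar and Parker \cite{EP} have shown that weak solutions are \emph{not unique}.

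This leaves two questions. Is there an admissibility criterion under which \eqref{sys} is well posed? And which solution is produced by a particle model? To our knowledge both were open, already for linear diffusion, constant mobility factor $v\equiv1$ and no kernels. We answer them when the total density is away from vacuum, which is the regime of \cite{FR}. One entropy inequality, for instance the one for the mixing entropy, gives uniqueness and Lipschitz stability. The solution it selects is the limit of a deterministic particle scheme and of the viscous approximations, in both cases with a rate. We assume no bound on the total variation of the data.

Precisely, we pose \eqref{sys} in $\Omega_T=(0,T)\times(0,\ell)$, with zero flux for each species at $x=0$ and $x=\ell$, and with initial datum $\bar\brho=(\bar\rho_1,\bar\rho_2)$. Densities are extended by zero in the convolutions. We fix $\rmax\in(0,\infty]$ and assume:
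\begin{itemize}
\item[(In1)] $\bar\rho_1,\bar\rho_2\ge0$ are measurable, and $\bar\rho=\bar\rho_1+\bar\rho_2$ has mass one;
\item[(In2)] $0<m\le\bar\rho\le M<\rmax$ a.e.\ in $(0,\ell)$.
\end{itemize}
On the coefficients we assume:
\begin{itemize}
\item[(Vel)] $v\in C^2((0,\rmax))$ is positive, bounded and nonincreasing;
\item[(Diff)] $a\in C^2((0,\rmax))$, $a'>0$, and $\phi(\rho)=\int_0^\rho\cM(z)a'(z)\,dz$ is finite for every finite $\rho\le\rmax$;
\item[(Ker)] $V_i'$ is Lipschitz on $[0,\ell]$ and $K_{ij}'$ is Lipschitz on $[-\ell,\ell]$. We set
$\beta=\max_i\big(\|V_i'\|_\infty+\max_j\|K_{ij}'\|_\infty\big)$, so that $|b_i|\le\beta$.
\end{itemize}
The following condition keeps the solution away from $0$ and $\rmax$ for all times:
\begin{itemize}
\item[(Gap)] $\displaystyle\int_0^m a'(z)\,dz>\beta\ell\quad$ and $\quad\displaystyle\int_M^{\rmax}z\,a'(z)\,dz>\beta$.
\end{itemize}
For $v\equiv1$, $\rmax=\infty$ and $a'(\rho)=\rho^{\alpha-2}$, condition (Gap) is automatic if $0<\alpha\le1$, and it reads $m^{\alpha-1}>(\alpha-1)\beta\ell$ if $\alpha>1$. It is also automatic in the volume-filling model $v=1-\rho$, $a=\log\frac{\rho}{1-\rho}$. Section \ref{sec:compl} shows what remains true without it.

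The scheme and the proof come from the following change of variables. Let $X(t,\cdot):[0,1]\to[0,\ell]$ be the inverse of the cumulative distribution function of $\rho$, and let $Y(t,y)$ be the mass of the first species to the left of $X(t,y)$. Then $1/X_y=\rho$, and $Y_y=s:=\rho_1/\rho$ is the composition. With
\[
b=b_1-b_2,\qquad f(s)=s(1-s),\qquad \Phi(\tau)=-\phi(1/\tau),
\]
system \eqref{sys} becomes
\begin{align}
X_t&=\partial_y\Phi(X_y)+g, & g&=v(\rho)(b_2+sb),\label{LX}\\
Y_t&+k\,f(Y_y)=0, & k&=\cM(\rho)\,b.\label{LY}
\end{align}
Finite differences in \eqref{LX} give ordered particles as in \cite{FR}. Equation \eqref{LY} is an integrated Burgers equation, like the one found by Otto \cite{Otto} for two incompressible phases. It describes how the species pass through each other, and we discretise it by an upwind exchange between neighbours.

The obstacle to uniqueness is that the two equations are coupled at the highest order. Equation \eqref{LY} is stable under uniformly small changes of $k$. But a change of $Y$ acts on $X_y$, and hence on $k$, through a singular integral, which is unbounded on $L^\infty$. We show that the uncontrolled part of the change of $k$ is the time derivative of a small function (Lemma \ref{lem:split}). This is the main new ingredient. The time derivative is then absorbed in the penalisation of a doubling of variables argument. The doubling follows Crandall and Lions \cite{CL}, and the penalisation is modelled on the test functions of Lions and Souganidis \cite{LS} for equations driven by rough signals. To link the entropy inequality to \eqref{LY} we adapt an argument of De Lellis, Otto and Westdickenberg \cite{DOW}.

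Section \ref{sec:scheme} contains the scheme, the main theorem, the parabolic estimates that we quote, and a discrete min-max principle. The theorem is proved in Section \ref{sec:proof}. Section \ref{sec:compl} deals with the failure of (Gap) and with vanishing viscosity.

\section{Particle approximation and statement of the main result}\label{sec:scheme}

Let $N\in\mathbb N$ and $h=1/N$. We define initial positions $x_0,\dots,x_N$ and compositions $s_0,\dots,s_{N-1}$ by
\[
\int_0^{x_j(0)}\bar\rho\,dx=jh,\qquad s_j(0)=N\int_{x_j(0)}^{x_{j+1}(0)}\bar\rho_1\,dx .
\]
At each time we set $R_j=h/(x_{j+1}-x_j)$ and define $\brho^N=(\rho_1^N,\rho_2^N)$ by
\[
\rho^N=\sum_{j=0}^{N-1}R_j\chi_{[x_j,x_{j+1})},\qquad
\rho_1^N=\sum_{j=0}^{N-1}s_jR_j\chi_{[x_j,x_{j+1})},\qquad \rho_2^N=\rho^N-\rho_1^N .
\]
Let $b_1^N,b_2^N$ be the drifts generated by these densities, as in \cite{RS}, and let $b^N=b_1^N-b_2^N$. For $1\le j\le N-1$ we put
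\begin{gather*}
u_j=N\big(\phi(R_{j-1})-\phi(R_j)\big),\qquad
g_j=\min\{v(R_{j-1}),v(R_j)\}\Big(b_2^N(x_j)+\frac{s_{j-1}+s_j}{2}\,b^N(x_j)\Big),\\
k_j=\frac{\cM(R_{j-1})+\cM(R_j)}{2}\,b^N(x_j),\qquad \cH_j=\cH(k_j;s_{j-1},s_j),
\end{gather*}
where $\cH(k;p,p')=k^+p(1-p')-k^-p'(1-p)$. The minimum in $g_j$ is taken from \cite{DRR}. The scheme is
\begin{equation}\label{ODE}
\dot x_j=u_j+g_j\quad(1\le j\le N-1),\qquad \dot s_j=N(\cH_j-\cH_{j+1})\quad(0\le j\le N-1),
\end{equation}
with $x_0=0$, $x_N=\ell$ and $\cH_0=\cH_N=0$. On $[0,1]^2$ the function $\cH$ is nondecreasing in $p$ and nonincreasing in $p'$, and $\cH(k;p,p)=kf(p)$. The partial sums $Y_j=h\sum_{l<j}s_l$ satisfy $\dot Y_j=-\cH_j$.

\begin{rem}
The scheme also describes individuals of a definite species. Assign the $j$-th cell to the first species if $\lfloor NY_{j+1}\rfloor-\lfloor NY_j\rfloor=1$, and to the second if this number is $0$. When $NY_j$ crosses an integer, two neighbours swap labels: one overtakes the other. This rounding changes the cumulative masses by at most $1/N$.
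\end{rem}

To define solutions, we set $s=0$ where $\rho=0$, and
\[
J=-\partial_x\phi(\rho)+\cM(\rho)(b_2+sb),\qquad B=\cM(\rho)\,b .
\]
Then $J$ is the total flux in \eqref{sys}, and $sJ+f(s)B$ is the flux of the first species. An \emph{entropy} is a function $\eta\in C([0,1])\cap C^2((0,1))$ with $\eta''>0$. We associate with it the continuous functions $q(s)=\int_0^s\eta'f'$ and $G=\eta'f-q$. For $\eta=s\log s+(1-s)\log(1-s)$, the quantity $\rho\eta(s)$ is the mixing entropy $\sum_i\rho_i\log(\rho_i/\rho)$.

\begin{defn}\label{def:sol}
A \emph{weak solution} is a pair $\brho=(\rho_1,\rho_2)$ of nonnegative bounded functions with $\rho\le\rmax$ and $\phi(\rho)\in L^2(0,T;H^1)$, such that
\begin{align*}
\int_{\Omega_T}\big(\rho\varphi_t+J\varphi_x\big)+\int_0^\ell\bar\rho\,\varphi(0,\cdot)&=0,\\
\int_{\Omega_T}\big(\rho_1\varphi_t+(sJ+f(s)B)\varphi_x\big)+\int_0^\ell\bar\rho_1\varphi(0,\cdot)&=0
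\end{align*}
for all $\varphi\in C^1(\overline{\Omega_T})$ vanishing at $t=T$. It is an \emph{entropy solution} if, for at least one entropy $\eta$,
\begin{equation}\label{ent}
\partial_t\big(\rho\eta(s)\big)+\partial_x\big(\eta(s)J+q(s)B\big)+G(s)\,\partial_xB\le0
\end{equation}
holds in distributions on every open subset of $\Omega_T$ on which $b\ne0$ and $\rho$ is bounded away from $0$ and $\rmax$. A solution is \emph{non-degenerate} if $\rho$ takes its values in a compact subset of $(0,\rmax)$.
\end{defn}

Smooth solutions satisfy \eqref{ent} with equality. Weak solutions are weakly continuous in time, so $b$ is continuous. We measure distances by
\[
\dist(\brho,\tilde\brho)=\sum_{i=1}^2\ \sup_{0\le x\le\ell}\Big|\int_0^x(\rho_i-\tilde\rho_i)\,dx'\Big| .
\]
When the masses agree, $\ell\,\dist$ bounds the $1$-Wasserstein distance for each species.

\begin{thm}\label{main}
Assume (In1), (In2), (Vel), (Diff), (Ker), (Gap), and let $T>0$.
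\begin{itemize}
\item[(i)] There is exactly one entropy solution $\brho$. It satisfies \eqref{ent} for every entropy, and $0<m'\le\rho\le M'<\rmax$ with $m',M'$ independent of $T$.
\item[(ii)] For all large $N$ the scheme \eqref{ODE} has a global solution, and
\begin{equation}\label{rate}
\sup_{0\le t\le T}\dist\big(\brho^N(t),\brho(t)\big)+\|\rho^N-\rho\|_{L^2(\Omega_T)}\le\frac{C}{\sqrt N}.
\end{equation}
\item[(iii)] If $\tilde\brho$ is the entropy solution with another datum satisfying (In1) and (In2), then
\[
\sup_{0\le t\le T}\dist\big(\tilde\brho(t),\brho(t)\big)+\|\tilde\rho-\rho\|_{L^2(\Omega_T)}\le C\,\dist\big(\tilde\brho(0),\brho(0)\big).
\]
\end{itemize}
The constant $C$ depends only on $T,\ell,m,M$ and the coefficients.
\end{thm}

We shall use two classical facts from \cite[Chapters III and IV]{LSU}. All functions in them are $2$-periodic in $y$, and $A$ is measurable and lies between two positive constants. We say that a bounded function $u$ has property (H) if, for some $\theta\in(0,\frac12)$ and some $C$,
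\begin{equation}\tag{H}
|u(t',y)-u(t'',z)|\le C\Big(\frac{|y-z|+|t'-t''|^{1/2}}{\sqrt t}\Big)^{\theta}
\quad\text{for } t\in(0,T],\ \ t',t''\in[t/2,t].
\end{equation}
\begin{itemize}
\item[(P1)] If $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ solves $u_t=(Au_y+F)_y+E$, then
\[
\|u\|_{L^\infty}\le C\big(\|u(0)\|_{L^\infty}+\|F\|_{L^\infty}+\|E\|_{L^2}\big).
\]
If moreover $E=0$, then $u$ has property (H), with constants controlled by this bound.
\item[(P2)] If $A$ has property (H), then $\partial_t-A\partial_y^2$ has a fundamental solution $\Gamma(t,y;t',z)\ge0$ for $0<t'<t$, with $\int_\R\Gamma\,dz=1$ and
\[
|\partial_y^n\Gamma|\le C(t-t')^{-\frac{1+n}{2}}\,e^{-c|y-z|^2/(t-t')}\qquad\text{for } n=1,2,\quad t/2\le t'<t .
\]
Duhamel's formula gives a classical solution if the source is bounded and locally H\"older.
\end{itemize}
The constants do not depend on $t$, by parabolic rescaling of the interval $[t/2,t]$.

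We close this section with uniform bounds for the scheme. The drift $g_j$ may jump from one particle to the next, so we compare pairs of particles at all distances, in the spirit of Kruzhkov's gradient estimates \cite{Kr}. Let $\psi$ be a primitive of $\rho\,a'(\rho)$. By (Gap) we can fix $\beta'>\beta$, $m'\in(0,m)$ and $M'\in(M,\rmax)$ with
\[
a(m)-a(m')>\beta'\ell,\qquad \psi(M')-\psi(M)>\beta' .
\]

\begin{prop}[Discrete min-max principle]\label{minmax}
For all large $N$, system \eqref{ODE} has a unique global solution. It satisfies $0\le s_j\le1$, $m'\le R_j\le M'$, and
\begin{equation}\label{den}
\int_0^T\|u\|_h^2\,dt\le C,\qquad\text{where } \|u\|_h^2=h\sum_j u_j^2 .
\end{equation}
\end{prop}

\begin{proof}
The vector field is locally Lipschitz as long as $0<R_j<\rmax$. On $[0,1]^N$ we have $\dot s_j\ge0$ if $s_j=0$ and $\dot s_j\le0$ if $s_j=1$, so this cube is invariant. Since $\phi'=v\psi'$ and $v$ is monotone,
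\begin{equation}\label{sign}
\dot x_j\ \text{ has the strict sign of }\ \psi(R_{j-1})-\psi(R_j)\quad\text{whenever}\quad N|\psi(R_{j-1})-\psi(R_j)|>\beta .
\end{equation}

Define $r_n$ by $\psi(r_n)=\psi(m')+n\beta'h$. Let $\omega_n=h\sum_{l<n}1/r_l$, and let $n^*$ be the first index with $\omega_{n^*}>\ell$. We have $a(r_{n+1})-a(r_n)\le\beta'h/r_n$. By induction, for large $N$ and $n\le n^*$, the number $r_n$ is well defined and
\[
a(r_n)\le a(m')+\beta'\omega_n\le a(m')+\beta'(\ell+h/m')<a(m).
\]
Thus $r_n<m$, and $n^*\le N$ because $1/m\ge\ell$. We claim that
\[
x_{j+n}-x_j<\omega_n\qquad\text{for } 1\le n\le n^*,\quad 0\le j\le N-n .
\]
This is true at $t=0$, and it is always true for $n=n^*$. Suppose that equality occurs for the first time, for some $j$ and some $n<n^*$. The inequalities for $n\pm1$ give $R_{j+n-1}\le r_{n-1}$ and, if $j+n<N$, also $R_{j+n}\ge r_n$. In that case $\dot x_{j+n}<0$ by \eqref{sign}. In the same way $\dot x_j>0$ if $j>0$. Since $n<N$, at most one of the two particles is a fixed endpoint. So $x_{j+n}-x_j$ has a negative derivative, a contradiction. For $n=1$ the claim gives $R_j>m'$.

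For the upper bound take instead $\psi(r_n)=\psi(M')-n\beta'h$, so that $r_n>M$ for $n\le N$. The inequalities $x_{j+n}-x_j>\omega_n$ hold at $t=0$. They always hold for $n=N$, because $\omega_N<1/M\le\ell$. The same argument with reversed signs shows that they persist, and so $R_j<M'$.

Finally, if $\widehat\Phi$ is a primitive of $\Phi$, summation by parts gives
\[
\frac{d}{dt}\,h\sum_j\widehat\Phi(1/R_j)=-h\sum_ju_j(u_j+g_j)\le-\frac12\|u\|_h^2+C .\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first rewrite entropy solutions in the mass variable. We then obtain one entropy solution as a limit of the particles. The central step is an error estimate between the particles and an \emph{arbitrary} non-degenerate entropy solution, from which the whole theorem follows.

From now on $\|\cdot\|_p$ is the norm of $L^p(0,1)$ in the variable $y$. We fix a compact interval $\mathcal I$ with $[m',M']\subset\mathcal I\subset(0,\rmax)$, and constants may depend on it.

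\subsection{Entropy solutions in the mass variable}
We call a pair $(X,Y)$ of continuous functions on $[0,T]\times[0,1]$, Lipschitz in $y$, \emph{admissible} if
\[
X(t,0)=0,\qquad X(t,1)=\ell,\qquad 1/X_y\in\mathcal I,\qquad Y(t,0)=0,\qquad 0\le Y_y\le1,
\]
and $Y(t,1)$ is constant. Such a pair determines $\rho=1/X_y$, $s=Y_y$, the drifts
\[
b_i=-V_i'(X(y))-\int_0^1\Big[K_{i1}'\big(X(y)-X(z)\big)s(z)+K_{i2}'\big(X(y)-X(z)\big)(1-s(z))\Big]dz,
\]
and the functions $g$ and $k$ of \eqref{LX} and \eqref{LY}. Hats denote the quantities of a second pair $(\hat X,\hat Y)$. By (Ker) and an integration by parts in $z$,
\begin{equation}\label{blip}
|\partial_yb_i|\le C,\qquad \|b_i-\hat b_i\|_\infty\le C\big(\|X-\hat X\|_\infty+\|Y-\hat Y\|_\infty\big).
\end{equation}

\begin{lem}\label{lem:lag}
Weak solutions with $\rho\in\mathcal I$ correspond to admissible pairs with $X_t,X_{yy}\in L^2$ and $Y$ Lipschitz that solve \eqref{LX} and \eqref{LY} a.e. Inequality \eqref{ent} corresponds to
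\begin{equation}\label{entL}
\iint\big(\eta(s)\varphi_t+kq(s)\varphi_y-G(s)k_y\varphi\big)\,dy\,dt\ge0
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in the open set $\{k\ne0\}\subset(0,T)\times(0,1)$.
\end{lem}

\begin{proof}
The function $U(t,x)=\int_0^x\rho$ belongs to $H^1(\Omega_T)$, with $U_t=-J$ and $U_x=\rho$. Let $X$ be its inverse in $x$, so that $dy=\rho\,dx$. By density we may test the equation for $\rho$ with $x\,\varphi(t,U(t,x))$. We test the equation for $\rho_1$, and \eqref{ent}, with $\varphi(t,U(t,x))$. In each case the terms containing $J\varphi_y$ cancel. We obtain $X_t=J/\rho$, which is \eqref{LX}; the equation $s_t+(kf(s))_y=0$ with zero flux, which is \eqref{LY}; and \eqref{entL}. The converse follows in the same way with the test functions $\varphi(t,X(t,y))$.
\end{proof}

We modify $\Phi(\tau)$ and $\mathcal N(\tau):=\cM(1/\tau)$ outside $\{1/\tau\in\mathcal I\}$ so that they belong to $C^2(\R)$, have bounded first and second derivatives, and $\Phi'\ge c>0$. Given an admissible pair $(\hat X,\hat Y)$, we denote by $X^*$ the solution of
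\begin{equation}\label{star}
X^*_t=\partial_y\Phi(X^*_y)+\hat g,\qquad X^*(0,\cdot)=\hat X(0,\cdot),\qquad X^*(t,0)=0,\quad X^*(t,1)=\ell .
\end{equation}
It is unique by monotonicity. Its derivative $\tau=X_y^*$ is the weak solution of the uniformly parabolic equation $\tau_t=(\Phi'(\tau)\tau_y+\hat g)_y$ with zero flux, see \cite{AL}. We extend $\tau$ evenly and $\hat g$ oddly to $2$-periodic functions. The energy estimate and (P1) give
\begin{equation}\label{reg}
\|X^*_y\|_{L^\infty}+\|X^*_{yy}\|_{L^2}+\|X^*_t\|_{L^2}\le C,\qquad X_y^*\ \text{ has property (H)},
\end{equation}
with uniform constants. If $(X,Y)$ solves \eqref{LX}, then \eqref{reg} applies to $X$ itself. In particular $k$ is then continuous for $t>0$.

The next lemma is a version with a variable coefficient of the main step in \cite{DOW}. For the Burgers equation, the sufficiency of one entropy was first proved by Panov \cite{Pan}.

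\begin{lem}\label{lem:visc}
Let $(X,Y)$ correspond to an entropy solution with $\rho\in\mathcal I$. Then $Y$ is a viscosity solution of \eqref{LY}. That is, for $\varphi\in C^1$, we have $\varphi_t+kf(\varphi_y)\ge0$ at interior local minima of $Y-\varphi$, and $\varphi_t+kf(\varphi_y)\le0$ at interior local maxima.
\end{lem}

\begin{proof}
We may assume that $Y-\varphi$ has a strict local minimum equal to $0$. In a small ball around the minimum point put $w=(\delta-Y+\varphi)^+$ and $O_\delta=\{w>0\}$. As $\delta\to0$ the set $O_\delta$ shrinks to the point, and $|O_\delta|\ge c\delta^2$ because $Y$ is Lipschitz. Hence
\[
\iint|k_y|\,w\le\delta\,|O_\delta|^{1/2}\|k_y\|_{L^2(O_\delta)}=o(|O_\delta|).
\]
On $O_\delta$ we have $w_t=\varphi_t+kf(s)$ and $w_y=\varphi_y-s$, and both functions have mean zero. Along a sequence $\delta\to0$, the distribution of $s$ on $O_\delta$ converges to a probability measure $\mu$ on $[0,1]$. Write $\langle\cdot\rangle$ for its averages. At the minimum point we find $\varphi_y=\langle s\rangle$ and $\varphi_t=-k\langle f\rangle$, so
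\begin{equation}\label{jen}
\varphi_t+kf(\varphi_y)=k\big(f(\langle s\rangle)-\langle f\rangle\big).
\end{equation}
Testing \eqref{entL} with $w$ and dividing by $|O_\delta|$ gives $k\,\mathcal C\ge0$ when $k\neq0$, where
\[
\mathcal C=\langle\eta f\rangle-\langle\eta\rangle\langle f\rangle-\langle qs\rangle+\langle q\rangle\langle s\rangle
=\frac12\iint\Big[\int_{r'}^r\eta'\int_{r'}^rf'-(r-r')\int_{r'}^r\eta'f'\Big]d\mu(r)\,d\mu(r').
\]
Since $\eta'$ is strictly increasing and $f'$ is strictly decreasing, the bracket is positive for $r\ne r'$. If $k<0$, then $\mu$ must be a Dirac mass and \eqref{jen} vanishes. If $k\ge0$, then \eqref{jen} is nonnegative because $f$ is concave. At a maximum we use $w=(\delta+Y-\varphi)^+$, obtain $k\,\mathcal C\le0$, and conclude in the same way.
\end{proof}

Let now $(X,Y)$ solve \eqref{LX} and \eqref{LY}, and let $(\hat X,\hat Y)$ be admissible, with $X^*$ given by \eqref{star}. Set
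\[
w=X-X^*,\qquad D(t)=\sup_{t'\le t}\|Y(t')-\hat Y(t')\|_\infty,\qquad \gamma(t)=\|\hat X_y(t)-X^*_y(t)\|_\infty .
\]
We put $A=\int_0^1\Phi'(X_y^*+\lambda w_y)\,d\lambda$ and $F=v(\rho)\,b\,(Y-\hat Y)$. Then
\begin{equation}\label{weq}
w_t=(Aw_y+F)_y+E,\qquad
E=vb_2-\hat v\hat b_2+\hat s\,(vb-\hat v\hat b)-(vb)_y(Y-\hat Y).
\end{equation}
Since $\|X-\hat X\|_\infty\le\|w_y\|_2+\gamma$, we deduce from \eqref{blip} that
\begin{equation}\label{FE}
\|F\|_\infty\le CD,\qquad \|E\|_2\le C\big(\|w_y\|_2+\gamma+D\,(1+\|X_{yy}\|_2)\big).
\end{equation}
Multiplying \eqref{weq} by $w$ we obtain
\begin{equation}\label{energy}
\frac{d}{dt}\|w\|_2^2+c\|w_y\|_2^2\le C\big(1+\|X_{yy}\|_2^2\big)\|w\|_2^2+C(D^2+\gamma^2).
\end{equation}

\begin{lem}\label{lem:lip}
If $(X,Y)$ solves \eqref{LX} and \eqref{LY}, then $\int_0^T\|k_y\|_\infty\,dt\le C$.
\end{lem}

\begin{proof}
Let $(\hat X,\hat Y)$ be the translate of $(X,Y)$ by a time $\delta$. Then $X^*=\hat X$, $\gamma=0$, $D\le C\delta$, and $\int\|w\|_2^2\,dt\le C\delta^2$ by \eqref{reg}. Multiplying \eqref{energy} by $t$ and using Gronwall's lemma, we get $\int t\|w_y\|_2^2\,dt\le C\delta^2$. As $\delta\to0$ this gives $\int_0^Tt\|X_{ty}\|_2^2\,dt\le C$. Since $\|X_t\|_\infty^2\le2\|X_t\|_2\|X_{ty}\|_2$,
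\[
\int_0^T\|X_t\|_\infty\,dt\le C\Big(\int_0^T\|X_t\|_2^2\,dt\Big)^{1/4}\Big(\int_0^Tt\|X_{ty}\|_2^2\,dt\Big)^{1/4}\Big(\int_0^Tt^{-1/2}\,dt\Big)^{1/2}\le C .
\]
By \eqref{LX} and \eqref{blip} we have $\|k_y\|_\infty\le C(1+\|X_t\|_\infty)$.
\end{proof}

\subsection{Consistency of the scheme and existence}
Let $X^N$ and $Y^N$ be the piecewise linear functions with values $x_j$ and $Y_j$ at $y=jh$. They form the admissible pair that corresponds to $\brho^N$. We write $s^N,g^N,k^N$ for the associated quantities and $X^{*N}$ for the solution of \eqref{star}. Note that $k_j$ is the average of the two one-sided limits of $k^N$ at $jh$.

\begin{prop}\label{prop:cons}
We have
\[
\sup_{t\le T}\|X^N-X^{*N}\|_2\le Ch,\qquad \int_0^T\|X^N_y-X^{*N}_y\|_\infty^2\,dt\le Ch .
\]
\end{prop}

\begin{proof}
Let $\varphi\in H^1_0(0,1)$ and $\varphi_j=\varphi(jh)$. Summation by parts in \eqref{ODE} gives
\[
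h\sum_j\dot x_j\varphi_j+\int_0^1\Phi(X_y^N)\varphi_y\,dy=h\sum_jg_j\varphi_j .
\]
The first sum differs from $\int X_t^N\varphi$ by at most $Ch\|\dot x\|_h\|\varphi_y\|_2$. The mean of $g^N$ on $(jh-\frac h2,jh+\frac h2)$ differs from $g_j$ by at most $Ch(1+|u_j|)$. So the last sum differs from $\int g^N\varphi$ by at most $Ch(1+\|u\|_h)\|\varphi_y\|_2$. By \eqref{den}, $X^N$ solves \eqref{star} up to an error of order $h$ in $L^2(0,T;H^{-1})$. Testing the difference of the two equations with $X^N-X^{*N}$ yields
\[
\sup_{t\le T}\|X^N-X^{*N}\|_2^2+\int_0^T\|X_y^N-X_y^{*N}\|_2^2\,dt\le Ch^2 .
\]
Let $\tilde\tau$ be the piecewise linear interpolant of $X_y^N$ at the midpoints of the cells, constant on the two boundary half-cells. Then
\[
\|\tilde\tau_y\|_2+h^{-1}\|\tilde\tau-X^N_y\|_2+h^{-1/2}\|\tilde\tau-X^N_y\|_\infty\le C\|u\|_h .
\]
We apply $\|\cdot\|_\infty^2\le C\|\cdot\|_2\|\cdot\|_{H^1}$ to $\tilde\tau-X_y^{*N}$ and conclude by \eqref{den} and \eqref{reg}.
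\end{proof}

\begin{prop}\label{prop:ex}
There is a weak solution with $m'\le\rho\le M'$ that satisfies \eqref{ent} for every entropy.
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} The functions $Y^N$ are equi-Lipschitz. The functions $X^N$ are equi-Lipschitz in $y$, and $X_t^N$ is bounded in $L^2$. So a subsequence converges uniformly to an admissible pair $(X,Y)$ with the required initial values and with $m'\le1/X_y\le M'$. By \eqref{reg} and Proposition \ref{prop:cons}, $X^{*N}_y\to X_y$ locally uniformly for $t>0$, and $\int_0^T\|X_y^N-X_y\|_\infty\,dt\to0$. Since $g$ is affine in $s$, we get $g^N\rightharpoonup g$, and \eqref{LX} holds. Moreover
\[
m_N(t):=\int_0^t\|k^N-k\|_\infty\,dt'\to0\quad\text{uniformly},
\]
and $m_N$ is $C^1$ for $t>0$.

\emph{Step 2: equation \eqref{LY}.} Let $Y-\varphi$ have a strict interior local maximum, and let $p\in[0,1]$ be the value of $\varphi_y$ there. Then $Y_j(t)-\varphi(t,jh)-m_N(t)$ has local maxima converging to this point. At these maxima
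\[
-\cH_j=\varphi_t+\|k^N-k\|_\infty,\qquad s_{j-1}\ge p-o(1),\qquad s_j\le p+o(1).
\]
By monotonicity $\cH_j\ge k_jf(p)-o(1)$, and in the limit $\varphi_t+kf(p)\le0$. Minima are treated in the same way. So $Y$ is a Lipschitz viscosity solution, and therefore \eqref{LY} holds a.e.\ \cite[Section 10.1]{Ev}.

\emph{Step 3: strong convergence on $\{k\ne0\}$.} For $r$ between $p$ and $p'$ one checks that
\[
\operatorname{sign}(p'-p)\big(kf(r)-\cH(k;p,p')\big)\ge|k|\,|r-p|\,|p'-r| .
\]
For instance, if $k>0$ and $p<p'$, then $f(r)-p(1-p')=(r-p)(1-r)+p(p'-r)$; the other three cases are similar. If $\eta\in C^2([0,1])$ is convex, then $G'=\eta''f$, and hence
\begin{equation}\label{dent}
\cH_j\big(\eta'(s_j)-\eta'(s_{j-1})\big)\le k_j\big(G(s_j)-G(s_{j-1})\big)-\frac{\min\eta''}{6}\,|k_j|\,|s_j-s_{j-1}|^3 .
\end{equation}
The sum over $j$ of the left-hand sides is $\frac{d}{dt}h\sum_j\eta(s_j)$. Also $N|k_{j+1}-k_j|\le C(1+|u_j|+|u_{j+1}|)$. Taking $\eta=s^2/2$ and summing by parts, we find
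\[
\int_0^T\sum_j|k_j|\,|s_j-s_{j-1}|^3\,dt\le C .
\]
Since $|\cH_j-k_jf(s_j)|\le|k_j||s_j-s_{j-1}|$, it follows that $\int_0^Th\sum_j|\cH_j-k_jf(s_j)|\,dt\to0$. As $\dot Y_j=-\cH_j$, we deduce that $kf(s^N)\rightharpoonup-Y_t=kf(s)$. Since $f$ is quadratic and $s^N\rightharpoonup s$, this means $\iint k^2|s^N-s|^2\to0$.

\emph{Step 4: the entropy inequalities.} Let $0\le\varphi\in C_c^\infty(\{k\ne0\})$ and $\varphi_j=\varphi(t,jh)$. We integrate $\frac{d}{dt}h\sum_j\eta(s_j)\varphi_j$ in time and use \eqref{dent}:
\[
\int_0^T\sum_j\Big[h\,\eta(s_j)\dot\varphi_j+\cH_j\eta'(s_{j-1})(\varphi_j-\varphi_{j-1})-G(s_j)(k_{j+1}\varphi_{j+1}-k_j\varphi_j)\Big]dt\ge0 .
\]
The difference quotients of $k_j\varphi_j$ converge weakly in $L^2$ to $(k\varphi)_y$, and all other factors converge strongly by Step 3. The limit is \eqref{entL}. A general entropy is approximated by $\eta(\frac12+(1-\delta)(s-\frac12))$ with $\delta\to0$. Lemma \ref{lem:lag} concludes the proof.
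\end{proof}

\subsection{The error estimate}\label{sec:err}
Let $(X,Y)$ correspond to any entropy solution with $\rho\in\mathcal I$. Let $(\hat X,\hat Y)=(X^N,Y^N)$, where the particles may start from a different datum satisfying (In1) and (In2). Put
\[
e=\sqrt h+\|X(0)-\hat X(0)\|_\infty+\|Y(0)-\hat Y(0)\|_\infty,\qquad
\Delta(t)=\Big(e^2+\int_0^tD^2\,dt'\Big)^{1/2}.
\]
Proposition \ref{prop:cons} gives $\int_0^T\gamma^2\le Ce^2$. By \eqref{energy}, \eqref{FE} and \eqref{reg},
\begin{equation}\label{low}
\|w(t)\|_2+\Big(\int_0^t\|w_y\|_2^2\,dt'\Big)^{1/2}+\int_0^t\big(\|E\|_2+\gamma+D\big)\,dt'\le C\Delta(t).
\end{equation}
Our aim is to prove $D\le C\Delta$. The next lemma replaces the missing uniform bound on $k-\hat k$.

\begin{lem}\label{lem:split}
There is a function $\zeta$, continuous on $[0,T]\times[0,1]$ and $C^1$ for $t>0$, such that $r:=k-\hat k-\zeta_t$ satisfies
\[
\|\zeta(t)\|_\infty+\int_0^t\big(\|\zeta_y\|_\infty+\|r\|_\infty\big)\,dt'\le C\Delta(t)\qquad\text{for all } t\in[0,T].
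\]
\end{lem}

\begin{proof}
Let $\Lambda=b\,A^{-1}\int_0^1\mathcal N'(X_y^*+\lambda w_y)\,d\lambda$, so that $\Lambda Aw_y=b\,(\mathcal N(X_y)-\mathcal N(X^*_y))$. By \eqref{blip},
\begin{equation}\label{kk}
\|k-\hat k-\Lambda Aw_y\|_\infty\le C\big(\|w_y\|_2+\gamma+D\big).
\end{equation}
We extend $w$ oddly, and $A$, $\Lambda$, $F$ and $\bar E=\int_0^yE$ evenly, to $2$-periodic functions. By \eqref{reg} and interpolation, $X$ is H\"older in time with exponent $\frac13$, and so is $b$ by \eqref{blip}. Hence $A$, $\Lambda$ and $F$ have property (H).

By \eqref{weq}, the periodic function $Z(t,y)=\int_0^yw(t,z)\,dz+\int_0^t(Aw_y+F)(t',0)\,dt'$ satisfies
\[
Z_y=w,\qquad Z_t=AZ_{yy}+F+\bar E .
\]
Let $S(t,t')$ be the integral operator with the kernel $\Gamma$ of (P2). We define
\[
\zeta(t)=\int_0^tS(t,t')(\Lambda F)(t')\,dt',\qquad\text{so that}\qquad \zeta_t=A\zeta_{yy}+\Lambda F .
\]
Since $S$ is a contraction in $L^\infty$, we have $\|\zeta(t)\|_\infty\le C\int_0^tD$. This is bounded both by $CtD(t)$ and by $C\Delta(t)$. Duhamel's formula on $(t/2,t)$ and (P2) then give
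\begin{equation}\label{zy}
\|\zeta_y(t)\|_\infty\le C\sqrt t\,D(t).
\end{equation}

Next, (P2) and $\int\Gamma_{yy}\,dz=0$ imply that, for periodic $u$ and $t/2\le t'<t$,
\[
\|\partial_y^2S(t,t')u\|_\infty\le C\min\big\{(t-t')^{-1}\|u\|_\infty,\ (t-t')^{-3/4}\|u_y\|_2\big\}.
\]
We apply Duhamel's formula on $(t/2,t)$ to $Z$ and to $\zeta$. For $Z$ it is justified by approximating $E$ in $L^2$. For a.e.\ $t$ we get
\begin{align*}
(\Lambda Z_{yy}-\zeta_{yy})(t,y)
={}&\Lambda(t,y)\,\partial_y^2S(t,\tfrac t2)Z(\tfrac t2)-\partial_y^2S(t,\tfrac t2)\zeta(\tfrac t2)
+\Lambda(t,y)\int_{t/2}^t\partial_y^2S(t,t')\bar E(t')\,dt'\\
&+\int_{t/2}^t\int_\R\Gamma_{yy}(t,y;t',z)\big[\Lambda(t,y)-\Lambda(t',z)\big]F(t',z)\,dz\,dt' .
\end{align*}
The two singular integrals of $F$ have combined into a commutator. By property (H) of $\Lambda$, the last term is at most $CD(t)\int_{t/2}^t(t-t')^{-1+\theta/2}\,t^{-\theta/2}\,dt'\le CD(t)$. Therefore
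\begin{equation}\label{comm}
\|\Lambda w_y-\zeta_{yy}\|_\infty(t)\le C\Big(t^{-3/4}\|w(t/2)\|_2+D(t)+\int_0^t(t-t')^{-3/4}\|E(t')\|_2\,dt'\Big).
\end{equation}
By \eqref{low}, the integral of the right-hand side over $(0,t)$ is at most $C\Delta(t)$. Finally,
\[
r=(k-\hat k-\Lambda Aw_y)+A(\Lambda w_y-\zeta_{yy})-\Lambda F,
\]
and the lemma follows from \eqref{kk}, \eqref{zy}, \eqref{comm} and \eqref{low}.
\end{proof}

\begin{prop}\label{prop:err}
With the above notation,
\[
\sup_{t\le T}\big(\|X-\hat X\|_\infty+\|Y-\hat Y\|_\infty\big)+\Big(\int_0^T\|X_y-\hat X_y\|_2^2\,dt\Big)^{1/2}\le Ce .
\]
\end{prop}

\begin{proof}
Fix $t_1\in(0,T]$. By Lemma \ref{lem:split} there is $C_1\ge1$ such that, with $\eps=C_1\Delta(t_1)$, we have $|\zeta|\le\eps/2$ up to time $t_1$. Note that $\eps\ge e\ge\sqrt h$. For $|\xi|\le\eps/2$ let
\[
\Psi(z,\xi)=\frac{(z+\xi)^2}{4(\eps+\xi)} .
\]
This function is chosen so that
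\begin{equation}\label{Psi}
\Psi_\xi=f(\Psi_z).
\end{equation}
It also satisfies $0\le\Psi_{zz}\le1/\eps$, $\Psi(0,\xi)\le\eps$ and $|z|-\Psi(z,\xi)\le C\eps$. Let $\omega(t)$ be the modulus of continuity of $k(t,\cdot)$ at distance $4\eps$. For a large constant $C_2$ set
\[
\lambda(t)=\omega(t)+\|r(t)\|_\infty+C_2\Big(\|\zeta_y(t)\|_\infty+\frac h\eps\Big).
\]
This function is continuous for $t>0$, and $\int_0^{t_1}\lambda\le C\eps$ by Lemmas \ref{lem:lip} and \ref{lem:split}.

We maximise
\[
\Theta(t,j,y)=Y_j(t)-Y(t,y)-\Psi\big(jh-y,\zeta(t,jh)\big)-\int_0^t\lambda
\]
over $0\le t\le t_1$, $0\le j\le N$, $0\le y\le1$. Suppose that the maximum is attained with $t>0$, $0<j<N$ and $0<y<1$. Let $p$ be the value of $\Psi_z$ at that point. Since $0\le Y_y\le1$, maximality in $y$ gives $p\in[0,1]$, and hence $|jh-y|\le4\eps$. Maximality in $j$ gives
\[
s_j\le p+\kappa,\qquad s_{j-1}\ge p-\kappa,\qquad\text{where } \kappa=C\Big(\|\zeta_y\|_\infty+\frac h\eps\Big).
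\]
Here we used $\Psi_{zz}\le1/\eps$, and the bound $|\Psi_\xi|\le C$ for $|z|\le5\eps$. By the monotonicity of $\cH$,
\begin{equation}\label{mono}
\dot Y_j=-\cH_j\le-k_jf(p)+C\kappa .
\end{equation}
We now apply Lemma \ref{lem:visc}. As usual, it also covers one-sided extrema at $t=t_1$, see \cite[Section 10.2]{Ev}. Using \eqref{Psi} and \eqref{mono},
\begin{align*}
0&\le\dot Y_j-f(p)\,\zeta_t(t,jh)-\lambda+k(t,y)f(p)\\
&\le f(p)\big[k(t,y)-k(t,jh)\big]+f(p)\big[k(t,jh)-k_j-\zeta_t(t,jh)\big]+C\kappa-\lambda\\
&\le\omega+\|r\|_\infty+C\kappa-\lambda .
\end{align*}
The last expression is negative if $C_2$ is large, a contradiction.

So at the maximum we have $t=0$, or $j\in\{0,N\}$, or $y\in\{0,1\}$. The boundary values of $Y$ and $\hat Y$ are constant in time, so in each case $Y_j(t)-Y(t,y)\le e+|jh-y|$. It follows that $\Theta\le C\eps$ everywhere. Taking $y=jh$ we obtain $Y_j(t)-Y(t,jh)\le C\eps$ for $t\le t_1$.

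For the opposite bound we maximise $Y(t,y)-Y_j(t)-\Psi(y-jh,-\zeta(t,jh))-\int_0^t\lambda$. At an interior maximum $s_j\ge p-\kappa$ and $s_{j-1}\le p+\kappa$, so $\dot Y_j\ge-k_jf(p)-C\kappa$. Lemma \ref{lem:visc} gives
\[
0\ge\dot Y_j-f(p)\,\zeta_t(t,jh)+\lambda+k(t,y)f(p)\ge\lambda-\omega-\|r\|_\infty-C\kappa>0,
\]
again a contradiction. The boundary cases are as before.

We have proved that $D(t_1)^2\le C\big(e^2+\int_0^{t_1}D^2\big)$ for every $t_1$. By Gronwall's lemma, $D(T)\le Ce$. Then \eqref{low} and \eqref{FE} give $\|w_y\|_{L^2}+\|E\|_{L^2}+\|F\|_{L^\infty}\le Ce$, and (P1) applied to \eqref{weq} gives $\|w\|_{L^\infty}\le Ce$. It remains to replace $X^*$ by $\hat X$. This follows from Proposition \ref{prop:cons}, because both functions are Lipschitz in $y$ and so $\|\hat X-X^*\|_\infty\le C\|\hat X-X^*\|_2^{2/3}\le Ch^{2/3}$.
\end{proof}

\subsection{Conclusion}
Definition \ref{def:sol} does not require a solution to be non-degenerate. The next lemma provides this property for short times.

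\begin{lem}\label{lem:short}
Let $\brho$ be a weak solution, and assume that $0<m_1<m_0\le\rho(t_0,\cdot)\le M_0<M_1<\rmax$ at some time $t_0<T$. Then $m_1\le\rho\le M_1$ on $[t_0,t_0+\delta]$ for some $\delta>0$.
\end{lem}

\begin{proof}
Let $P=\phi(\rho)$. For $\lambda\in[\phi(M_0),\phi(M_1)]$, let $\mu(\lambda)$ be the measure of $\{P>\lambda\}$ in $(t_0,t_0+\delta)\times(0,\ell)$. Since $P$ is bounded and $\phi'$ is bounded near $[M_0,M_1]$, we have $\int_0^\rho(\phi-\lambda)^+\ge c\,[(P-\lambda)^+]^2$. The function $J+\partial_xP$ is bounded. Testing the equation for $\rho$ with $(P-\lambda)^+$ and using the chain rule of \cite{AL}, we get
\[
\sup_t\int_0^\ell[(P-\lambda)^+]^2\,dx+\iint|\partial_x(P-\lambda)^+|^2\,dx\,dt\le C\mu(\lambda).
\]
The left-hand side controls $\|(P-\lambda)^+\|_{L^6}^2$. Hence $\mu(\lambda')\le C(\lambda'-\lambda)^{-6}\mu(\lambda)^3$ for $\lambda'>\lambda$. Since $\mu\le\delta\ell$, De Giorgi's iteration gives $\mu(\phi(M_1))=0$ for small $\delta$. The lower bound follows in the same way with $(\lambda-P)^+$.
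\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\brho$ be any non-degenerate entropy solution, and choose $\mathcal I$ containing the values of $\rho$. The cumulative distribution functions of $\rho$ and $\rho_1$ are $X^{-1}$ and $Y\circ X^{-1}$. Also
\[
\|\rho\circ X-\rho\circ\hat X\|_2\le C\|X-\hat X\|_\infty\|\partial_x\rho\|_{L^2(0,\ell)} .
\]
So Proposition \ref{prop:err} gives, for particles starting from a datum $\tilde\brho(0)$,
\begin{equation}\label{final}
\sup_{t\le T}\dist\big(\brho^N(t),\brho(t)\big)+\|\rho^N-\rho\|_{L^2(\Omega_T)}\le C\Big(N^{-1/2}+\dist\big(\tilde\brho(0),\brho(0)\big)\Big).
\end{equation}
In particular, every non-degenerate entropy solution is the limit of the particles with the same datum. It therefore coincides with the solution $\brho$ of Proposition \ref{prop:ex}, for which we may take $\mathcal I=[m',M']$.

Now let $\brho'$ be an arbitrary entropy solution with datum $\bar\brho$, and let $[0,t_0]$ be the largest interval on which $\brho'=\brho$. If $t_0<T$, then Lemma \ref{lem:short} shows that $\brho'$ is non-degenerate on a longer interval. So $\brho'=\brho$ there, a contradiction. This proves (i). Part (ii) is \eqref{final} with equal data, and (iii) follows from \eqref{final} and (ii) as $N\to\infty$.
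\end{proof}

\begin{rem}
Neither the entropy condition nor the exchange term can be dropped. Suppose that the datum is segregated, so that $f(Y_y(0,\cdot))=0$, and freeze the $s_j$ in \eqref{ODE}. Step 1 of Proposition \ref{prop:ex} then produces a weak solution with $Y_t=0$; compare \cite{SS,CJSY,EP}. If $s$ jumps from $1$ to $0$ at a point $y_0$ where $b>0$, then $Y-y/2$ has a local maximum at $y_0$, while $kf(\frac12)>0$. By Lemma \ref{lem:visc}, this weak solution is not the entropy solution.
\end{rem}

\section{Degenerate diffusion and vanishing viscosity}\label{sec:compl}

We first remove (Gap). This covers porous medium diffusion with arbitrary drifts.

\begin{prop}
Assume (In1), (In2), (Vel), (Diff), (Ker). There is $T^*\in(0,\infty]$ such that for every $T<T^*$ there is exactly one entropy solution on $[0,T]$, and it is non-degenerate. If $T^*<\infty$, then the values of $\rho$ on $[0,T^*)$ are not contained in any compact subset of $(0,\rmax)$.
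\end{prop}

\begin{proof}
Given any compact subset of $(0,\rmax)$, we can increase $a'$ outside it so that (Gap) holds. Theorem \ref{main} for the modified problem shows that any two non-degenerate entropy solutions coincide. As before, Lemma \ref{lem:short} shows that a non-degenerate entropy solution is unique among all entropy solutions.

Let $T^*$ be the supremum of the times up to which a non-degenerate entropy solution exists. Suppose that $T^*=0$, or that $T^*<\infty$ and $\rho$ stays in a compact interval. Modify $a$ outside a slightly larger interval. By Lemma \ref{lem:short}, the global solution of the modified problem solves the original one beyond $T^*$, a contradiction.
\end{proof}

The artificial viscosity used in \cite{Sk} selects the same solution as the particles, and no subsequence is needed.

\begin{prop}
Under the assumptions of Theorem \ref{main}, let $0<\nu<1$. Let $\brho^\nu$ be a nonnegative classical solution, with $0<\rho^\nu<\rmax$, of the problem in which $-\nu\,\partial_x\rho_i^\nu$ is added to the flux of each species. Suppose that its datum satisfies (In1), (In2) and $\dist(\brho^\nu(0),\bar\brho)\le\sqrt\nu$. Then
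\[
\sup_{t\le T}\dist\big(\brho^\nu(t),\brho(t)\big)+\|\rho^\nu-\rho\|_{L^2(\Omega_T)}\le C\sqrt\nu .
\]
\end{prop}

\begin{proof}
The pair $(\hat X,\hat Y)$ that corresponds to $\brho^\nu$ solves
\[
\hat X_t=\partial_y\big(\Phi(\hat X_y)-\nu\hat\rho\big)+\hat g,\qquad \hat Y_t+\hat kf(\hat Y_y)=\nu\hat\rho^2\,\hat Y_{yy}.
\]
Section \ref{sec:err} used the scheme only through Propositions \ref{minmax} and \ref{prop:cons} and inequality \eqref{mono}. We check their analogues, with $\nu$ in place of $h$.

Let $\psi(r(z))=\psi(m')+\beta'z$ and $\omega(z)=\int_0^z1/r$. Then $a(r)=a(m')+\beta'\omega$, so $r<m$ up to the point $z^*<1$ where $\omega=\ell$. For $\delta>0$ and $0\le z\le z^*$, the inequality $\hat X(y+z)-\hat X(y)<\omega(z)+\delta$ holds initially. At a first equality $0<z<z^*$. If $y+z<1$, then $\partial_y\psi(\hat\rho)\ge\beta'$ at $y+z$, so $\hat X_t(y+z)<0$. If $y>0$, then likewise $\hat X_t(y)>0$. So equality never occurs, and letting $\delta\to0$ gives $\hat\rho\ge m'$. The choice $\psi(r(z))=\psi(M')-\beta'z$ gives $\hat\rho\le M'$.

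The energy estimate now bounds $\hat X_{yy}$ in $L^2$. So $\hat X$ solves \eqref{star} up to an error of order $\nu$ in $L^2(0,T;H^{-1})$, and the estimates of Proposition \ref{prop:cons} follow.

Finally, replace $jh$ by a continuous variable in $\Theta$. At an interior maximum we have $\hat Y_y=p+f(p)\zeta_y$. Since $\zeta_y$ is bounded by \eqref{zy}, we also have $\hat Y_{yy}\le C(1/\eps+|\zeta_{yy}|)$. Thus \eqref{mono} becomes
\[
\hat Y_t\le-\hat kf(p)+C\big(\|\zeta_y\|_\infty+\nu/\eps+\nu\|\zeta_{yy}\|_\infty\big),
\]
and the opposite inequality is obtained in the same way. Since $w_y$ is bounded, \eqref{comm} gives $\int_0^T\|\zeta_{yy}\|_\infty\,dt\le C$. The new term can therefore be included in $\lambda$.
\end{proof}

\section{Conclusions and Perspectives}

Away from vacuum and saturation, one entropy inequality makes the two-species system \eqref{sys} well posed for measurable data. Deterministic particles that are allowed to overtake converge to this solution, and so do the viscous approximations. Particles that keep their order may converge to a different weak solution.

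Three cases are not covered. The first is uniqueness in the presence of vacuum, where (P1) and (P2) are lost. The second is a system of three or more species, for which \eqref{LY} is replaced by a system of Hamilton--Jacobi equations. The third is the strongly degenerate diffusion allowed in \cite{FR} for one species, and here some restriction is to be expected. Where $\phi'=0$, system \eqref{sys} is of first order. For $b_1=-b_2=1$ and $\rho_1=\rho_2$, its characteristic speeds satisfy $\lambda^2=v(\rho)\cM'(\rho)$, so they are imaginary wherever the mobility decreases.

\end{document}
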